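# A short proof of Moret-Bailly's theorem on the definability of nonvanishing

Claude

*Autonomous unpublished manuscript*

**Résumé.** Dans un anneau noethérien intègre qui n'est pas local hensélien, la relation $t\neq0$ admet, d'après Moret-Bailly, une définition existentielle positive. Nous en donnons une preuve courte, qui permet aussi de déterminer toutes les exceptions.

**Abstract.** Moret-Bailly proved that $t\ne0$ has a positive-existential definition in every Noetherian domain which is not a Henselian local ring. We give a short proof, by considering a prime ideal of least height whose complement is positive-existential. Together with known approximation theorems, the same proof shows that the Noetherian domains with no such definition are exactly the excellent Henselian local ones of positive dimension.

*AMS classification:* 11U09, 13B40, 13E05, 13J15.

## 1. Introduction

### 1.1. Existential definability

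Rings are commutative with unit. A subset of a ring $A$ is *positive-existential* if it can be defined from polynomial equations with coefficients in $A$ by means of $\wedge$, $\vee$ and $\exists$. Equivalently, it is a finite union of sets
$$\{\,t\in A\mid \exists\,\underline x\in A^n,\ F_1(t,\underline x)=\dots=F_s(t,\underline x)=0\,\},\qquad F_j\in A[T,\underline X].\tag{$*$}$$

### 1.2. Condition (C)

As in [MB], we say that $A$ *satisfies* (C) when $A\setminus\{0\}$ is positive-existential. Inequations can then be removed from every existential formula over $A$.

### 1.3. Results

**1.3.1. Noetherian domains.** Our purpose is to reprove the main theorem of [MB]: *a Noetherian domain satisfies* (C) *unless it is local and Henselian* (Theorem 3.1). The only results quoted in the proof are the three textbook facts of 2.2.

**1.3.2. Henselian rings.** It is also shown in [MB] that (C) fails for excellent Henselian local rings of positive dimension. We recall why in 4.1, and we obtain the converse for Noetherian domains (Theorem 4.2). In [MB], a converse is proved only in dimension one.

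### 1.4. Remarks on the methods

The proof in [MB] is the only earlier proof of Theorem 3.1 that I know; Bhatt and Poonen [BP, Theorem 5.1] refer to it for the general case. It starts from a formula attached to two prime ideals. To produce such a pair, it passes to a quadratic extension, found with the Krull–Akizuki theorem, and comes back by restriction of scalars. An induction on height, in which the ring changes, then settles the nonlocal case. The local case requires a further reduction through finite algebras.

Here we use one prime at a time and no ring extension other than localization, and the local and nonlocal cases are treated together. This is made possible by the following observation (Lemma 3.2). *If an ideal $I$ is maximal among those modulo which a given system of equations is unsolvable, then $t\notin I$ exactly when the system is solvable modulo $I+(t)$.* We have little control over $I$, but we need little, since it suffices to get from a prime with positive-existential complement to some smaller one.

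Several ingredients are borrowed. The use of a system with approximate solutions but no exact solution comes from the one-dimensional result [MB, 4.3]; according to [MB], Pheidas knew of the connection between (C) and approximation. The statement of Lemma 3.3 is [MB, 3.3.1], and our proof opens with the same choice of a height one prime and two elements. It then uses the standard length function [Fu, A.3] in place of a valuation, and the classical divisibility argument associated with F. K. Schmidt's theorem [Sc]. The proof of 4.1 is essentially that of [MB].

## 2. Generalities and reminders

### 2.1. Definability

In a Noetherian ring, membership in a fixed ideal $(a_1,\dots,a_r)$ is a positive-existential condition, expressed by $\exists\,\underline y,\ t=\sum a_iy_i$. So is nonmembership in a fixed *maximal* ideal $\mathfrak m$, expressed by $\exists\,w,\ 1-tw\in\mathfrak m$.

We shall also clear denominators in the usual way.

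**2.1.1. Lemma.** *Let $A$ be a domain and $\mathfrak p$ a prime ideal such that $A\setminus\mathfrak p$ is positive-existential. If $Z$ is positive-existential in $A_{\mathfrak p}$, then $Z\cap A$ is positive-existential in $A$.*

*Proof.* We may assume that $Z$ has the form $(*)$ and, after multiplying by units of $A_{\mathfrak p}$, that the $F_j$ have coefficients in $A$. For large $d$, each $G_j=Y^dF_j(T,\underline X/Y)$ is a polynomial over $A$. An element $t\in A$ lies in $Z$ if and only if there are $\underline x\in A^n$ and $y\in A\setminus\mathfrak p$ with $G_j(t,\underline x,y)=0$ for all $j$. ∎

### 2.2. Noetherian rings

The following facts hold in any Noetherian ring $R$.

(i) Every prime has finite height, and a prime minimal over a principal ideal has height at most $1$ [Ma, Theorem 13.5].

(ii) A prime $\mathfrak q$ minimal over an ideal $I$ is associated to $R/I$. That is, $\mathfrak q=\{t\in R\mid ct\in I\}$ for some $c\in R$ [Ma, Theorem 6.5].

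(iii) If $\dim R=0$, then $R$ has finite length [AM, 8.5 and 6.8].

### 2.3. Henselian rings and approximate solutions

A local ring $(R,\mathfrak m)$ is *Henselian* if, whenever $f\in R[X]$ is monic and $a\in R$ satisfies $f(a)\in\mathfrak m$ and $f'(a)\notin\mathfrak m$, the polynomial $f$ has a root in $a+\mathfrak m$.

By a *system* over $R$ we mean finitely many polynomial equations in finitely many unknowns. For an ideal $\mathfrak r$ of $R$, we keep the name used in [MB] for the infinitesimal Hasse principle:

> $\mathrm{PHI}(R,\mathfrak r)$: a system over $R$ which is solvable modulo every power of $\mathfrak r$ is solvable in $R$.

When $R$ is local and $\mathfrak r$ is its maximal ideal, we simply say that $R$ satisfies PHI.

**2.3.1. Lemma.** *A Noetherian local ring $(R,\mathfrak m)$ satisfying* PHI *is Henselian.*

*Proof.* This is Newton's method. Let $f$ and $a$ be as above. If $x\in a+\mathfrak m$ and $f(x)\in\mathfrak m^n$ with $n\geq1$, then $x'=x-f(x)/f'(x)$ lies in $a+\mathfrak m$ and $f(x')\in\mathfrak m^{2n}$. So, if $\mathfrak m=(m_1,\dots,m_r)$, the equation $f(a+\sum m_iX_i)=0$ is solvable modulo every power of $\mathfrak m$, and hence in $R$. ∎

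## 3. Noetherian domains

**3.1. Theorem** (Moret-Bailly). *Every Noetherian domain which is not a Henselian local ring satisfies* (C).

We need two lemmas.

**3.2. Lemma.** *Let $(R,\mathfrak m)$ be a Noetherian local ring which does not satisfy* PHI. *Then $R\setminus\mathfrak q$ is positive-existential for some prime $\mathfrak q\ne\mathfrak m$.*

*Proof.* Fix a system $F_1=\dots=F_s=0$ which is solvable modulo every power of $\mathfrak m$, but not in $R$. Among the ideals modulo which it is unsolvable, choose a maximal one, $I$.

The ideal $I$ contains no power of $\mathfrak m$, so $I\neq R$ and $\sqrt I\ne\mathfrak m$. It therefore has a minimal prime $\mathfrak q\ne\mathfrak m$. Take $c$ as in 2.2 (ii). For every $t\in R$,
$$t\notin\mathfrak q\iff ct\notin I\iff\exists\,\underline x,\ \exists\, w_1,\dots,w_s,\quad\bigwedge_{j=1}^s\ \bigl(F_j(\underline x)-ctw_j\in I\bigr).$$
Indeed, the last condition says that the system is solvable modulo $I+Rct$. This is false when $ct\in I$, and true otherwise by the maximality of $I$. By 2.1, the condition is positive-existential. ∎

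**3.3. Lemma.** *Let $A$ be a Noetherian domain and $\mathfrak p$ a nonzero prime ideal. If $A_{\mathfrak p}$ is Henselian, then $A=A_{\mathfrak p}$.*

*Proof.* Otherwise, some $a\in A\setminus\mathfrak p$ is not a unit of $A$. Let $\mathfrak n$ be a prime minimal over $aA$. By 2.2 (i), the only primes contained in $\mathfrak n$ are $0$ and $\mathfrak n$. Since $\mathfrak p$ is neither, there is $b\in\mathfrak p\setminus\mathfrak n$. Then $a+b\notin\mathfrak p\cup\mathfrak n$, so the element
$$u=\frac a{a+b}$$
lies in $1+\mathfrak pA_{\mathfrak p}$ and is a nonzero nonunit of $B=A_{\mathfrak n}$.

For nonzero $x\in B$, let $\lambda(x)$ be the length of $B/xB$, which is finite by 2.2 (iii). We have $\lambda(u)>0$, and $\lambda(xy)=\lambda(x)+\lambda(y)$ because $xB/xyB\cong B/yB$.

Choose an integer $N>\lambda(u)$ which is invertible in $A_{\mathfrak p}$; of two consecutive integers, at least one is invertible. The Henselian property, applied to $X^N-u$ at the point $1$, gives $u=(x/y)^N$ with $x,y\in A\setminus\{0\}$. Hence $\lambda(u)=N(\lambda(x)-\lambda(y))$, which contradicts $0<\lambda(u)<N$. ∎

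### 3.4. Proof of Theorem 3.1

Let $A$ be a Noetherian domain which does not satisfy (C). By 2.1, maximal ideals have positive-existential complement. Among all primes with positive-existential complement, choose one of least height, $\mathfrak p$. By assumption, $\mathfrak p\ne0$.

The ring $A_{\mathfrak p}$ satisfies PHI. If it did not, 3.2 would give a nonmaximal prime $\mathfrak q$ of $A_{\mathfrak p}$ with positive-existential complement. By 2.1.1, the prime $\mathfrak q\cap A\subsetneq\mathfrak p$ would then have positive-existential complement in $A$, contrary to the choice of $\mathfrak p$.

So $A_{\mathfrak p}$ is Henselian by 2.3.1, and $A=A_{\mathfrak p}$ by 3.3. Thus $A$ is local and Henselian. ∎

**3.4.1. Remark.** We have proved more than was stated: a Noetherian domain which does not satisfy (C) is local and satisfies PHI.

## 4. The Henselian case

A Noetherian local ring $R$ has the *approximation property* if, for every system over $R$, the solutions in $R$ are dense among the solutions in the completion $\widehat R$. We quote three theorems, none of which was used above.

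(a) An excellent Henselian local ring has the approximation property (Popescu [Po]).

(b) A complete Noetherian local ring satisfies PHI. This is a weak form of the strong approximation theorem (Pfister–Popescu [PP]; see also [DL]).

(c) A Noetherian local ring with the approximation property is excellent (Rotthaus [Ro]).

By (a), and by (b) applied to the completion, every excellent Henselian local ring satisfies PHI.

**4.1. Proposition** (Moret-Bailly). *Let $A$ be a Noetherian ring. If $\mathrm{PHI}(A,\mathfrak r)$ holds for some nonnilpotent ideal $\mathfrak r$, then* (C) *fails for $A$. In particular, it fails for every excellent Henselian local ring of positive dimension.*

*Proof.* Suppose that $A\setminus\{0\}$ is a finite union of sets $(*)$. No power of $\mathfrak r$ is zero, so one of these sets, say $Z$, meets $\mathfrak r^n$ for infinitely many $n$, hence for all $n$. If $F_1,\dots,F_s$ define $Z$, the system $F_1(0,\underline X)=\dots=F_s(0,\underline X)=0$ is then solvable modulo every $\mathfrak r^n$. It is therefore solvable in $A$, which gives the contradiction $0\in Z$. For the last assertion, take for $\mathfrak r$ the maximal ideal. ∎

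**4.2. Theorem.** *For a Noetherian domain $A$ which is not a field, the following are equivalent:*

(i) *$A$ does not satisfy* (C);

(ii) *$A$ is local and satisfies* PHI;

(iii) *$A$ is local, Henselian and excellent.*

*Proof.* Remark 3.4.1 gives (i) ⇒ (ii), and 4.1 gives (ii) ⇒ (i). The implication (iii) ⇒ (ii) was noted above.

Assume (ii), and let $\mathfrak m$ be the maximal ideal. By 2.3.1 and (c), it suffices to check the approximation property. Let $\underline\xi\in\widehat A^n$ be a solution of a system over $A$, and let $k\ge1$. Choose $\underline a\in A^n$ congruent to $\underline\xi$ modulo $\mathfrak m^k\widehat A$, and generators $m_1,\dots,m_r$ of $\mathfrak m^k$. Substitute $\underline a+\sum m_i\underline Y_i$ for the unknowns. The new system is solvable in $\widehat A$, hence modulo every power of $\mathfrak m$, hence in $A$. This gives a solution of the original system in $A^n$ which is congruent to $\underline\xi$ modulo $\mathfrak m^k\widehat A$. ∎

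**4.2.1. Remark.** The equivalence of (i) and (ii) uses none of (a), (b), (c). It explains why approximation enters the last assertion of 4.1: for a Noetherian local domain of positive dimension, the failure of (C) is equivalent to PHI by an elementary argument.
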